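\documentclass[reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title[Interfaces for the stochastic Allen-Cahn equation]{Formation and lifetime of the interfaces for the stochastic Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 35K57}
\keywords{stochastic Allen-Cahn equation, phase separation, kinks, zeros of Gaussian processes}

\begin{document}

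\begin{abstract}
We consider the equation $\partial_t u=\frac12\partial_x^2u+u-u^3+\sqrt\eps\,\dot W$ on a long interval, with zero initial and boundary data and space-time white noise $\dot W$. Brassesco, Valle and Vares showed that, at the escape time and in a window of order $|\ln\eps|^{1/2}$, the solution is close to the sign of a Gaussian process, away from the zeros of that process. We prove an approximation that is uniform across the zeros, from time $0$ until the interfaces are fully formed, in every window of length $o(|\ln \eps|^{3/2})$. This length is optimal. We locate the interfaces with an error that is negligible compared with their width, find the lifetime of the pattern up to a factor $1+o(1)$, and describe the annihilations that follow. For windows of any polynomial length in $|\ln\eps|$, we determine up to $O(1)$ the time at which the last region leaves the unstable state.
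\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and main result}

The Allen-Cahn equation
\begin{equation}\label{ac}
\partial_t u=\tfrac12\partial_x^2u+f(u),\qquad f(u)=u-u^3,
\end{equation}
has two stable phases $\pm1$ and an unstable state $0$. The phases are joined by the stationary solution $\tanh x$, called a kink. J.~Carr and R.~Pego \cite{CP} and G.~Fusco and J.~Hale \cite{FH} found the exponentially slow motion of well separated kinks, and X.~Chen \cite{Ch} followed them from generation to annihilation. The effect of a small noise on one kink is studied in \cite{BDP,Fu,Lee}, and on several kinks in \cite{SB,We}. In these works the interfaces are already encoded in the initial datum.

Our subject is the case in which the noise itself creates them. Let $u_\eps$ be the mild solution, in the sense of \cite{Wa}, of
\begin{equation}\label{sac}
\begin{cases}
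\partial_t u_\eps=\frac12\partial_x^2u_\eps+f(u_\eps)+\sqrt\eps\,\dot W\quad\text{in }[-L_\eps,L_\eps]\times[0,\infty),\\
u_\eps(\pm L_\eps,t)=0,\qquad u_\eps(x,0)=0,
\end{cases}
\end{equation}
where $\dot W$ is a space-time white noise. Let $\sqrt\eps Z_\eps$ solve the same problem with $f(u)$ replaced by $u$. We write
\[
\la=|\ln\eps|,\qquad T_j=\frac\la2+\Big(\frac14+\frac j2\Big)\ln\la,\quad j=0,1,2,\dots
\]

S.~Brassesco, G.~Valle and M.~E.~Vares \cite[Theorem 1.1]{BVV} take $L_\eps=\la$ and $Y_\eps(r)=\sqrt\eps Z_\eps(r\sqrt\la,\la/2)$. They prove that $(8\pi\la)^{1/4}Y_\eps$ converges in law to the centered Gaussian process $Y$ with covariance $e^{-(r-r')^2/2}$, and that for fixed $K,\vartheta>0$
\begin{equation}\label{bvv}
\sup_{|r|\le K,\ \la^{1/4}|Y_\eps(r)|>\vartheta}\big|u_\eps(r\sqrt\la,T_0+b)-\sgn Y_\eps(r)\big|\to0
\end{equation}
in probability, as $\eps\to0$ and then $b\to\infty$. Results of this kind were first obtained for particle systems, by De Masi, Pellegrinotti, Presutti and Vares \cite{DPPV} and by Giacomin \cite{Gi}, who also studied the profile of the interfaces. Hairer, L\^e and Rosati \cite{HLR} treated the deterministic equation with random initial data in dimension $d\ge2$. They obtained the profile $F_0$ defined below, locally on the scale $\sqrt\la$, followed by motion by mean curvature. In the physics literature, the density of kinks is predicted by counting the zeros of the linearized solution; see \cite{Ly}.

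Statement \eqref{bvv} concerns one time and a bounded number of domains. It leaves out a neighborhood of order $\sqrt\la$ of each zero, whereas a kink has width of order one. We remove these three restrictions. Throughout, we assume only that $L_\eps/\sqrt\la\to\infty$, at any speed. We observe the solution in a deterministic closed interval $I=I_\eps\subset[-L_\eps,L_\eps]$ such that
\[
N:=|I|/\sqrt\la\to\infty .
\]
Three objects enter the statement.

\smallskip
(1) \emph{A smooth Gaussian field.} We switch off the noise at time $\la/4$ in the linear equation. That is, with $(\mathcal F_t)$ the filtration of the noise, we put
\[
z(x,t)=\bE\big[\sqrt\eps Z_\eps(x,t)\,\big|\,\mathcal F_{\la/4}\big]\quad\text{for }t\ge\la/3,
\]
and $z=0$ for $t<\la/3$. The derivative $\partial_x^jz$ becomes of order one at time $T_j$.

\smallskip
(2) \emph{Universal profiles.} For a polynomial $P$, let
\[
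z_P(x,t)=e^t\sum_{i\ge0}\frac{(t/2)^i}{i!}P^{(2i)}(x),
\]
which solves the linearized equation with $z_P(\cdot,0)=P$. Lemma \ref{lem:V} gives a solution $V_P$ of \eqref{ac} on $\R\times\R$ that is asymptotic to $z_P$ as $t\to-\infty$. We set
\[
F_k(a_0,\dots,a_k)=V_P(0,0),\qquad P(x)=\sum_{j\le k}a_jx^j/j!.
\]
Then $F_0(a)=a/\sqrt{1+a^2}$, and $F_1(a,p)=U(a/|p|,\ln|p|)$ for $p\neq0$. Here $U$ is the solution associated with $P(x)=x$. It behaves like $xe^t$ as $t\to-\infty$ and tends to $\tanh x$ as $t\to+\infty$.

\smallskip
(3) \emph{A motion of the zeros.} The analytic function $z(\cdot,T_2)$ has finitely many zeros in $[-L_\eps,L_\eps]$. We call the intervals between consecutive zeros \emph{nodal intervals}. Declare the two closest interior zeros to be partners, remove them, and repeat. This is the rule of the coarsening model in \cite{BDG}. Let $g(\xi)$ be the distance from the zero $\xi$ to its partner, with $g(\xi)=\infty$ if it has none, and let
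\[
\theta(\xi)=e^{2g(\xi)}/48 .
\]
At time $t\ge0$, move each $\xi$ towards its partner by $-\frac14\ln(1-t/\theta(\xi))$. When two partners meet, both disappear. Let $d_t$ be the signed distance to the points present at time $t$. Its sign is that of $z(\cdot,T_2)$, reversed each time one of the points passes. For $\vartheta\in(0,1)$, the collisions take place in
\[
\mathcal C_\vartheta=\bigcup_{\xi:\,g(\xi)<\infty}\big\{(x,t):|x-\xi|\le g(\xi),\ |t/\theta(\xi)-1|<\vartheta\big\}.
\]

Our main result is the following. It applies in particular to the whole interval $I=[-\la,\la]$ of \cite{BVV}, boundary included.

\begin{theorem}\label{thm:main}
Assume that $|I|=o(\la^{3/2})$. The following hold in probability as $\eps\to0$.
\begin{itemize}
\item[\rm(a)] Formation:
\[
\sup_{x\in I,\ 0\le t\le T_2}\big|u_\eps(x,t)-F_1\big(z(x,t),\partial_xz(x,t)\big)\big|\to0 .
\]
\item[\rm(b)] Evolution: fix $\vartheta\in(0,1)$ and $K>0$, and let $\mathcal R$ be either
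\[
I\times\big[0,\exp(\sqrt\la\,N^{-1/3})\big]\qquad\text{or}\qquad[-K\sqrt\la,K\sqrt\la]\times\big[0,\exp(K\sqrt\la)\big].
\]
Then
\[
\sup_{(x,t)\in\mathcal R\setminus\mathcal C_\vartheta}\big|u_\eps(x,T_2+t)-\tanh d_t(x)\big|\to0 .
\]
\item[\rm(c)] Lifetime: let $g_\eps$ be the length of the shortest nodal interval contained in $I$. Let $\Theta_\eps$ be the first $t\geq 0$ at which $u_\eps(\cdot,T_2+t)$ vanishes at the midpoint of a nodal interval contained in $I$. Then
\[
48\,e^{-2g_\eps}\,\Theta_\eps\to1 .
\]
Moreover, $g_\eps|I|^{1/2}\la^{-3/4}$ and its inverse are bounded in probability.
\end{itemize}
\end{theorem}

The second theorem covers all polynomial windows, and shows that the hypothesis of Theorem \ref{thm:main} is optimal.

\begin{theorem}\label{thm:long}
Assume that $|I|\le\la^A$ for some fixed $A\ge1$.
\begin{itemize}
\item[\rm(a)] For every $k\ge0$, with probability tending to one,
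\[
\sup_{I\times[0,T_k]}\big|u_\eps-F_k(z,\partial_xz,\dots,\partial_x^kz)\big|\le\la^{-1/2}(\ln\la)^{k+3}.
\]
\item[\rm(b)] Let $\mathcal T_\delta=\sup_{x\in I}\inf\{t:\max_{|y-x|\le1}|u_\eps(y,t)|\ge\delta\}$ be the last escape time, and let
\[
T(I)=\frac\la2+\min_{n=1,2,\dots}\Big(\frac n4\ln\la+\frac1n\ln|I|\Big).
\]
There is $\delta_0(A)>0$ such that $\mathcal T_\delta-T(I)$ is bounded in probability for each $\delta\in(0,\delta_0]$.
\item[\rm(c)] If $\liminf|I|\la^{-3/2}>0$, then Theorem \ref{thm:main}{\rm(a)} fails at $t=T_2$, even if $F_1$ is replaced by any other continuous function. Theorem \ref{thm:main}{\rm(b)} fails on $I\times\{0\}$.
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{X}, \eqref{Om1} and \eqref{zZ} below, Theorem \ref{thm:main}(a) gives, for every fixed $b\in\R$,
\[
\sup_{|r|\le K}\big|u_\eps(r\sqrt\la,T_0+b)-F_0\big(e^b\la^{1/4}Y_\eps(r)\big)\big|\to0 .
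\]
Letting $b\to\infty$ recovers \eqref{bvv}. At time $T_0$ the interfaces thus still have width of order $\sqrt\la$. A typical one becomes a kink at time $T_1+O(1)$, along the orbit $U$. For $I=[-\la,\la]$, the last escape occurs at time $\frac\la2+\ln\la+O(1)$, and $\ln\Theta_\eps$ is of order $\la^{1/4}$.
\end{remark}

\begin{remark}
We do not claim that the time horizons in Theorem \ref{thm:main}(b) are optimal. Times with $\ln t\gg\sqrt\la$, and windows longer than every power of $\la$, are not treated here.
\end{remark}

\subsection{Outline of the proof}

The argument has four stages.
\begin{itemize}
\item \textbf{Scaling Stage.} We estimate how often several derivatives of $z$ are small at the same point. At time $T_2$, the points where both $z$ and $\partial_xz$ are of order one have density $\la^{-3/2}$, which explains the threshold. We then replace $u_\eps$ by a classical solution of \eqref{ac} with a very small bounded forcing.
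\item \textbf{Stage I.} Near each point we compare the solution with $V_P$, where $P$ is a Taylor polynomial of $z$. No lower bound on $|z|$ is needed. This proves Theorem \ref{thm:long}.
\item \textbf{Stage II.} We build barriers that follow a single domain until it collapses. They also show that $F_2$ may be replaced by $F_1$ where $z$ is not degenerate, which gives Theorem \ref{thm:main}(a).
\item \textbf{Stage III.} We apply the barriers to each nodal interval and obtain Theorem \ref{thm:main}(b) and (c).
\end{itemize}
These stages occupy Sections \ref{sec:scaling} to \ref{sec:III}. Three Gaussian lemmas are proved in the Appendix.

\section{Scaling Stage}\label{sec:scaling}

We extend all functions to $\R$ by odd reflection about $\pm L_\eps$, and we let $S_t=\exp(t+\frac t2\partial_x^2)$ be the linearized semigroup on $\R$. We assume that $|I|\le\la^A$. The center of $I$ is $x_\eps$, and $I^+$ is the $\sqrt\la$-neighborhood of $I$ in $\R$. By reflection, estimates on $I^+\cap[-L_\eps,L_\eps]$ extend to $I^+$. Constants $c,C$ do not depend on $\eps$, and ``with high probability'' means with probability tending to one.

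\subsection{The Gaussian term}

For $\la/3\le t\le\la$ let $X_t(r)=e^{T_0-t}z(r\sqrt\la,t)$. Since $z(\cdot,t)=S_{t-\la/4}\sqrt\eps Z_\eps(\cdot,\la/4)$, we have
\begin{equation}\label{X}
\partial_x^jz(r\sqrt\la,t)=e^{t-T_j}X_t^{(j)}(r),\qquad\partial_tX_t=X_t''/(2\la).
\end{equation}
Put $\ell=L_\eps/\sqrt\la$. The It\^o isometry and the identity $\eps e^{2T_0}=\sqrt\la$ give
\[
\bE[X_t(r)X_t(r')]=\int_0^{\la/4}e^{-2s}H\Big(r,r',\frac{2(t-s)}\la\Big)\,ds,
\]
where $H$ is the Dirichlet heat kernel of $[-\ell,\ell]$:
\[
H(r,r',a)=\frac1{\sqrt{2\pi a}}\sum_{i\in\mathbb Z}\Big(e^{-\frac{(r-r'-4i\ell)^2}{2a}}-e^{-\frac{(r+r'-4i\ell-2\ell)^2}{2a}}\Big).
\]
Only values $a\in[1/6,2]$ occur, so all derivatives of the covariance are uniformly bounded. We record three consequences. In the last two, $t=\la/2+O(\ln\la)$.

\begin{itemize}
\item[(G1)] For each $j$, uniformly in $r_0$,
\[
\bP\Big(\sup_{|r-r_0|\le1,\ \la/3\le t\le\la}|X_t^{(j)}(r)|>y\Big)\le Ce^{-cy^2}.
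\]
Indeed, Sobolev's inequality in the variables $(r,t/\la)$ bounds the expected supremum, and Borell's inequality \cite[Chapter 2]{AW} applies.
\item[(G2)] Let $r_\eps\in[-\ell,\ell]$. If $\ell-|r_\eps|\to\infty$, then $(8\pi)^{1/4}X_t(r_\eps+\cdot)$ converges in law to $Y$ in every $C^j_{\rm loc}$. If $r_\eps=\pm\ell$, the limit is $Y^\circ(r)=(Y(r)-Y(-r))/\sqrt2$.
\item[(G3)] At points whose distance from $\pm\ell$ is at least $D$, the covariances of the derivatives of $(8\pi)^{1/4}X_t$ up to any fixed order differ from those of $Y$ by at most $o(1)+Ce^{-cD^2}$.
\end{itemize}
As $Y$ has a spectral density, any finite family of distinct variables $Y^{(j)}(r)$ is nondegenerate. Hence, for each $k$ and for $D$ large, the vector $(X_t^{(j)}(r))_{j\le k}$ is uniformly nondegenerate for $|r|\le\ell-D$. We call this region the \emph{bulk}, and the rest of $[-\ell,\ell]$ the \emph{boundary zone}.

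Summing (G1) over unit intervals shows that, for each $j$, with high probability
\begin{equation}\label{Om1}
|\partial_x^jz(x,t)|\le e^{t-T_j}\big(\ln\la+\la^{-A}|x-x_\eps|\big)\quad\text{for all }x\in\R,\ t\le\la .
\end{equation}
We always work on this event, for the finitely many $j$ that are needed.

\begin{lemma}\label{lem:Y}
Almost surely, $Y$ and $Y^\circ$ have only simple zeros, distinct pairs of zeros of $Y$ are at distinct distances, and $Y$ has arbitrarily long gaps between consecutive zeros on both half-lines.
\end{lemma}

\begin{lemma}\label{lem:rare}
Fix $k\ge1$ and compact intervals $O_0,\dots,O_k$ of positive length, with $0\notin O_k$. Let $t=\la/2+O(\ln\la)$, $h\to0$ and $\rho\in(0,1]$ depend on $\eps$, and put $m=(N/h)\prod_{j\le k}(\rho h^{k-j})$. For each $\beta\in(0,1)$ there is $C_\beta$ such that, for small $\eps$, the following has probability at least $(1-\beta)/(1+C_\beta/m)$: there is $r$ with $[r-1,r+1]\subset I/\sqrt\la$ and
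\begin{equation}\label{Er}
X_t^{(j)}(r)\in\rho h^{k-j}O_j\quad(0\le j\le k),\qquad X_t^{(k+1)}(r)\in[1,2].
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:gap}
The variable $g_\eps\sqrt{N/\la}$ and its inverse are bounded in probability. With high probability, no subinterval of $I^+$ of length $4\sqrt\la N^{-1/3}$ contains three zeros of $z(\cdot,T_2)$.
\end{lemma}

These three lemmas are proved in the Appendix. The next one is where the exponent $3/2$ enters.

\begin{lemma}\label{lem:nondeg}
Let $|I|=o(\la^{3/2})$ and $M=|z|+|\partial_xz|$. For each $R\ge1$, with high probability,
\[
R\,(\partial_x^2z)^2\le1+M\ \text{ on }I^+\times[0,T_2],\qquad M\ge R\ \text{ on }I^+\times\{T_2\}.
\]
\end{lemma}

\begin{proof}
Suppose that the first inequality fails at $(x,t)$. Then $|\partial_x^2z|\ge R^{-1/2}$ there, so $t\ge T_2-\ln\la$ by \eqref{Om1}. Choose integers $x'\in I^+$ and $n\ge0$ with $|x-x'|\le1$ and $|t-t'|\le1$, where $t'=T_2-n$. By \eqref{Om1}, $\partial_x^3z$ and $\partial_x^4z$ are uniformly $o(1)$ on $I^+\times[0,T_2]$. Taylor's formula and the equation for $z$ therefore give $M\le C_R(\partial_x^2z)^2$ at $(x',t')$. By \eqref{X}, this reads
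\begin{equation}\label{bad}
\la|X_{t'}|+\sqrt\la\,|X'_{t'}|\le C_Re^{-n}(X''_{t'})^2\quad\text{at }x'/\sqrt\la .
\end{equation}
In the bulk, the density of $(X_{t'},X_{t'}',X_{t'}'')$ at $y\in\R^3$ is at most $Ce^{-c|y|^2}$. So \eqref{bad} has probability at most $C_Re^{-2n}\la^{-3/2}$, and the sum over $x'$ and $n$ is $O(|I|\la^{-3/2})=o(1)$.

In the boundary zone, \eqref{bad}, \eqref{X} and \eqref{Om1} imply $|X_{T_2}|+|X_{T_2}'|\le C_R\la^{-1/2}\ln^2\la$ at some point. By (G2) and Lemma \ref{lem:Y}, this has probability $o(1)$.

If the first inequality holds and the second fails, then $M(x',T_2)\le C_R$ at some integer $x'\in I^+$. The same two estimates exclude this.
\end{proof}

\subsection{Removing the noise}

Write $\cE w=\partial_tw-\frac12\partial_x^2w-f(w)$. Since $f'\le1$, the maximum principle gives, for $w_1,w_2$ of polynomial growth in $x$,
\begin{equation}\label{comp}
(w_1-w_2)(t)\le S_{t-s}(w_1-w_2)^+(s)+\int_s^tS_{t-s'}|\cE w_1-\cE w_2|(s')\,ds' .
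\end{equation}
This is a form of the comparison argument in \cite[Section 3]{BVV}. If $|w_1|,|w_2|\le2$, the Gaussian tail bound turns it into the local estimate
\begin{multline}\label{loc}
(w_1-w_2)(x,s+\tau)\\
\le e^\tau\Big(\sup_{|y-x|\le D}(w_1-w_2)^+(y,s)+\sup|\cE w_1-\cE w_2|+8e^{-D^2/2\tau}\Big).
\end{multline}

\begin{lemma}\label{lem:v}
Let $\nu=\eps^{9/20}$. There is a random function $v$ on $\R\times[0,\infty)$ with $|v|\le1+2\nu$ and $|\cE v|\le4\nu$ such that, with high probability,
\begin{align}
|u_\eps-v|&\le2\nu&&\text{for }|x-x_\eps|\le1/\eps,\ t\le1/\eps,\label{uv}\\
|z-\sqrt\eps Z_\eps|&\le C\nu e^{t-\la/4}&&\text{for }|x-x_\eps|\le1/\eps,\ \la/3\le t\le\la,\label{zZ}\\
|v-z|&\le C(e^{t-T_0}\ln\la)^3+\eps^{1/10}&&\text{for }|x-x_\eps|\le2\la^A,\ t\le T_0.\label{vz}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta$ solve \eqref{sac} with $f(u)$ replaced by $-u$. Its sine coefficients are independent Ornstein-Uhlenbeck processes with rates $1+\frac12(n\pi/2L_\eps)^2$. Summing their variances gives, uniformly in $L_\eps\ge1$,
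\[
\bE\,\eta(x,t)^2\le C\eps,\qquad\bE\big(\eta(x,t)-\eta(y,s)\big)^2\le C\eps\big(|x-y|+|t-s|^{1/2}\big).
\]
By the inequalities of Dudley and Borell, the supremum of $|\eta|/\sqrt\eps$ over a unit square has uniformly Gaussian tails. Summing over squares, with high probability
\begin{equation}\label{Om2}
|\eta(x,t)|\le\nu\max(1,\eps^2|x-x_\eps|)\quad\text{for all }x\in\R,\ t\le1/\eps .
\end{equation}

Let $\bar\eta=\max(-\nu,\min(\eta,\nu))$, and let $v$ solve
\[
\partial_tv=\tfrac12\partial_x^2v+f(v+\bar\eta)+\bar\eta,\qquad v(\cdot,0)=0 .
\]
The solution is classical, since $\bar\eta$ is H\"older continuous. The constants $\pm(1+2\nu)$ are barriers, and so $|\cE v|\le4\nu$. Comparing with $0$ in \eqref{comp} gives $|v|\le4\nu e^t$.

The function $u_\eps-\eta$ solves the same equation with $\eta$ in place of $\bar\eta$. As in \eqref{comp},
\[
|u_\eps-\eta-v|(t)\le C\int_0^tS_{t-s}\big[(1+|\eta|)^3\mathbf 1_{\{|\eta|>\nu\}}\big](s)\,ds .
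\]
By \eqref{Om2}, the bracket has polynomial growth and vanishes within distance $\eps^{-2}$ of $x_\eps$. In the region of \eqref{uv} the right side is therefore at most $\exp(2/\eps-c\eps^{-3})$. This proves \eqref{uv}.

Next, $\sqrt\eps Z_\eps(t)=\eta(t)+2\int_0^tS_{t-s}\eta(s)\,ds$. Hence
\[
(\sqrt\eps Z_\eps-z)(t)=\eta(t)-S_{t-\la/4}\eta(\la/4)+2\int_{\la/4}^tS_{t-s}\eta(s)\,ds,
\]
and \eqref{zZ} follows from \eqref{Om2}.

For $t<\la/3$, \eqref{vz} follows from $|v|\le4\nu e^t$. We also have
\[
(v-\sqrt\eps Z_\eps)(t)=-\eta(t)+\int_0^tS_{t-s}\big[2(\bar\eta-\eta)-(v+\bar\eta)^3\big](s)\,ds .
\]
At $t=\la/3$ and for $|x-x_\eps|\le1/\eps$, this is $O(\nu+\nu^3e^\la)$. With \eqref{zZ}, we get $|v-z|\le C\eps^{7/20}$ there. Now apply \eqref{comp} to $v$ and $z$ from time $\la/3$. Since $\cE z=z^3$ and $e^{T_0-\la/3}=\eps^{-1/6}\la^{1/4}$, the bound \eqref{Om1} gives \eqref{vz}.
\end{proof}

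By \eqref{uv}, it is enough to study $v$. To prove a uniform convergence on events of high probability, we take arbitrary sequences of values $\eps\to0$, of realizations in those events and of points, and we pass freely to subsequences.

\section{Stage I}\label{sec:I}

Fix $k\ge0$. For a polynomial $P$ of degree at most $k$, let $\|P\|=\max_j|P^{(j)}(0)|$. Then
\begin{equation}\label{zP}
|z_P(x,t)|\le C\|P\|e^t(1+|x|+|t|)^k .
\end{equation}

\begin{lemma}\label{lem:V}
There is a solution $V_P:\R^2\to[-1,1]$ of \eqref{ac} such that
\begin{equation}\label{VP}
|V_P-z_P|(x,t)\le C\|P\|^3e^{3t}(1+|x|+|t|)^{3k}\quad\text{for }t\le0 .
\end{equation}
It is the only bounded solution that differs from $z_P$ by $O(e^{2t}(1+|x|)^{n})$ as $t\to-\infty$, for some $n$. If $\|P\|,\|Q\|\le R$ and $D,\tau\ge1$, then
\begin{equation}\label{cont}
\sup_{|x|\le D}|V_P-V_Q|(x,0)\le C\|P-Q\|(D+\tau)^k+CR^3e^{-2\tau}(D+\tau)^{3k}+8e^{-\tau}.
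\end{equation}
In particular, $F_k$ is continuous.
\end{lemma}

\begin{proof}
Solve \eqref{ac} from time $-n$, starting from $z_P(\cdot,-n)$ truncated to $[-1,1]$. The truncation error is at most $|z_P|^3$, and $\cE z_P=z_P^3$. So \eqref{comp} and \eqref{zP} give \eqref{VP} for these solutions, uniformly in $n$. By interior parabolic estimates, a subsequence converges to a solution $V_P$. Uniqueness follows by letting $s\to-\infty$ in \eqref{comp}. For \eqref{cont}, use \eqref{zP} and \eqref{VP} at time $-\tau$, and then \eqref{loc} with radius $2\tau$.
\end{proof}

By uniqueness, $P\mapsto V_P$ commutes with change of sign and with reflection, and
\begin{equation}\label{shift}
V_P(x+y,t+s)=V_Q(x,t),\qquad Q=z_P(\cdot+y,s).
\end{equation}
For a constant $a$ we have $V_a(x,t)=ae^t/\sqrt{1+a^2e^{2t}}$. This gives the formulas for $F_0$ and $F_1$ in the Introduction.

The solution $U$ is odd and nondecreasing in $x$, like its approximations. By \eqref{VP}, $U(1,t)>0$ for very negative $t$. We now use a theorem of Fife and McLeod \cite[Theorem 3.1]{FM}: a solution of \eqref{ac} with values in $[-1,1]$, whose initial datum has negative upper limit at $-\infty$ and positive lower limit at $+\infty$, converges uniformly to a translate of $\tanh$. Since $U$ is odd,
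\begin{equation}\label{U}
\sup_x|U(x,t)-\tanh x|\to0\quad\text{as }t\to\infty .
\end{equation}

Let $P_{x,t}$ be the Taylor polynomial of degree $k$ of $y\mapsto z(x+y,t)$ at $0$.

\begin{lemma}\label{lem:jet}
With high probability, for all $|x-x_\eps|\le\la^A$ and $t\le T_k$,
\[
\sup_{|y|\le1,\ 0\le s\le t}\big|v(x+y,s)-V_{P_{x,t}}(y,s-t)\big|\le C\la^{-1/2}(\ln\la)^{k+2}.
\]
\end{lemma}

\begin{proof}
Write $P=P_{x,t}$. By \eqref{Om1} and \eqref{vz}, $\|P\|\le Ce^{t-T_0}\ln\la$, and $|v|\le C\la^{-1}\ln\la$ up to time $T_0-\ln\la$. With \eqref{zP} and \eqref{VP}, this settles the case $t\le T_0-\ln\la$.

Otherwise let $\tau=(k+1)\ln\la$, so that $\la/3\le t-\tau\le T_0-\ln\la$. For $s\le t-\tau$, the same bounds show that both terms are $O(\la^{-1}(\ln\la)^{k+1})$.

The function $e^{t-s}z(x+y,s)$ solves the heat equation in $(y,s)$. For $|y|\le2\tau+1$, its space derivatives of orders $k+1$ and $k+2$ are $O(\la^{-1/2}\ln\la)$, by \eqref{Om1}. Expand it in $s$ around $t$ up to order $\lfloor k/2\rfloor$, and then expand the $i$-th coefficient in $y$ up to order $k-2i$. This gives
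\[
e^\tau|z(x+y,t-\tau)-z_P(y,-\tau)|\le C\tau^{k+1}\la^{-1/2}\ln\la,\qquad|y|\le2\tau+1 .
\]
At the same points, \eqref{vz} and \eqref{VP} bound $e^\tau|v-z|$ and $e^\tau|V_P-z_P|$ by
\[
C\la^{3k/2}e^{-2\tau}(\ln\la)^{3k+3}+e^\tau\eps^{1/10}=O(\la^{-1}).
\]
For $s\in[t-\tau,t]$ we conclude by \eqref{loc}, started at time $t-\tau$ with radius $2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Part (a) is Lemma \ref{lem:jet} with $y=0$ and $s=t$.

\smallskip
(b) Fix an integer $k>2A$, and let
\[
m(t)=|I|\prod_{j\ge0}\min(1,e^{T_j-t})=\min_{n\ge0}|I|\exp\Big(n\big(\tfrac\la2-t\big)+\tfrac{n^2}4\ln\la\Big).
\]
Then $m(T(I))=1$, and $T_k-T(I)\to\infty$. On $[T_0,T_k]$ the slope of $\ln m$ lies in $[-k,-1]$. Since $m(T_1)=N\to\infty$, we also have $T(I)-T_1\to\infty$.

For the upper bound, let $t=T(I)+b$ with $b>0$. In the bulk the derivatives of $X_t$ have a bounded joint density. So the probability that $\|P_{x,t}\|\le1$ at some integer $x\in I$ of the bulk is at most $Cm(t)\le Ce^{-b}$. In the boundary zone,
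\[
\|P_{x,t}\|\ge e^{t-T_1}\max(|X_t|,|X_t'|),
\]
which tends to infinity uniformly, in probability, by (G2) and Lemma \ref{lem:Y}. Since $\partial_x^{k+1}z=o(1)$, Taylor's formula extends these bounds to all $x$. Thus $\inf_{x\in I}\|P_{x,t}\|\ge c$ with probability at least $1-Ce^{-b}-o(1)$, where $c$ depends only on $k$.

Fix a small $\rho\le c$. As $\|P_{x,\la/3}\|=o(1)$, for each $x\in I$ there is $s\le t$ with $\|P_{x,s}\|=\rho$. By Lemma \ref{lem:jet}, \eqref{VP} and the equivalence of norms on polynomials of degree at most $k$,
\[
\max_{|y|\le1}|u_\eps(x+y,s)|\ge c'\rho-C\rho^3-o(1)\ge c'\rho/2=:\delta_0 .
\]
Hence $\mathcal T_\delta\le T(I)+b$ on this event.

For the lower bound, let $t=T(I)-b$. Along a subsequence, $T_n\le t<T_{n+1}$ for a fixed $n$ with $1\le n<k$. Apply Lemma \ref{lem:rare} with $n$ in place of $k$, with $O_j=[1,2]$, $h=\la^{-1/2}$ and $\rho=e^{T_n-t}$. Then $\rho h^{n-j}=e^{T_j-t}$ and $m=m(t)\ge e^b$. The derivatives of $z$ of order above $n+1$ are $o(1)$. So, with probability at least $(1-\beta)/(1+C_\beta e^{-b})-o(1)$, some $x\in I$ has $\|P_{x,t}\|\le2$. By \eqref{zP} and \eqref{VP}, there is $b'=b'(\delta,k)$ such that $|V_{P_{x,t}}(y,s)|\le\delta/2$ for $|y|\le1$ and $s\le-b'$. Lemma \ref{lem:jet} then gives $\mathcal T_\delta\ge T(I)-b-b'$. Take $\beta$ small and then $b$ large.

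\smallskip
(c) By \eqref{VP} we may start Duhamel's formula at $-\infty$:
\[
V_P(\cdot,0)=P-\int_0^\infty S_s\big[V_P^3(\cdot,-s)\big]\,ds .
\]
Take $P(x)=\rho x^2$, so that $z_P(x,-s)=\rho e^{-s}(x^2-s)$. If $\zeta$ is a standard normal variable, then $\bE(\zeta^2-1)^3=8$. Hence
\[
F_2(0,0,2\rho)=-8\rho^3\int_0^\infty s^3e^{-2s}\,ds+O(\rho^5)=-3\rho^3+O(\rho^5).
\]
For small $\rho>0$ the two values $F_2(0,0,\pm2\rho)$ are therefore different. Given a continuous $G$, one of them differs from $G(0,0)$. So $|F_2(a,p,q)-G(a,p)|\ge c>0$ on some box $O_0\times O_1\times O_2$ with $0\notin O_2$.

Apply Lemma \ref{lem:rare} with $k=2$, $t=T_2$, $h=\la^{-1/2}$ and with its parameter $\rho$ equal to $1$. Then $m=|I|\la^{-3/2}$. With probability bounded below, $(z,\partial_xz,\partial_x^2z)(x,T_2)$ lies in the box for some $x\in I$. With part (a), this proves the first claim.

For the second claim, use the box $[\rho,2\rho]\times[0,\rho/2]\times[\rho,2\rho]$ with $\rho$ small. At the resulting point $d_0(x)\ge1$, while $|u_\eps(x,T_2)|\le C\rho$.
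\end{proof}

\section{Stage II}\label{sec:II}

\subsection{A single domain}

This subsection is deterministic. We consider a sequence of numbers $g\to\infty$ and a sequence of functions $v$ on $\R\times[0,\infty)$ with
\begin{equation}\label{hyp}
|v|\le1+o(1),\qquad|\cE v|\le e^{-7g}.
\end{equation}
The function of Lemma \ref{lem:v} satisfies \eqref{hyp} whenever $g=O(\sqrt\la)$.

For an interval $J$, let $d_J$ be the signed distance to its endpoints, positive inside $J$. For $\sigma=\pm1$, we say that $v$ is \emph{in phase $\sigma$ on $J$} at time $t$ if
\[
\sigma v(\cdot,t)\ge\tanh d_J-o(1)\quad\text{uniformly on }\R .
\]
The next observation follows at once from the definition.
\begin{itemize}
\item[$(*)$] Let $v$ be in phase $\sigma$ on $J$, and let $x\in J$. Then $\sigma v(x,t)=\tanh d_J(x)+o(1)$ if $d_J(x)\to\infty$. The same holds if $v$ is in phase $-\sigma$ on an interval adjacent to $J$ at the endpoint nearest to $x$.
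\end{itemize}

\begin{lemma}\label{lem:domain}
Let $J$ have length $g$, let $\theta=e^{2g}/48$, and let $J_t$ be the concentric interval of length $g+\frac12\ln(1-t/\theta)$. Fix $\vartheta\in(0,1)$ and $c_0\in(0,1]$.
\begin{itemize}
\item[\rm(i)] If $v$ is in phase $\sigma$ on $J$ at time $0$, then it is in phase $\sigma$ on $J_t$, uniformly for $t\le(1-\vartheta)\theta$.
\item[\rm(ii)] If $v$ is in phase $\sigma$ at time $0$ on an interval of length at least $g$, then it remains so during any time $o(e^{2g})$.
\item[\rm(iii)] Suppose that at time $0$, $v$ is in phase $-\sigma$ on two intervals $J^-,J^+$ of length at least $(1+2c_0)g$, adjacent to $J$ on either side. Then
\[
\sigma v(x,t)\le\tanh d_{J_t}(x)+o(1)\quad\text{for }\dist(x,J)\le g,\ t\le(1-\vartheta)\theta,
\]
and $v$ is in phase $-\sigma$ on $J^-\cup J\cup J^+$ for $(1+\vartheta)\theta\le t\le2\theta$.
\end{itemize}
\end{lemma}

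The law of motion is that of \cite{CP,FH}. We need the one-sided form above, which makes no assumption on $v$ elsewhere. The proof uses the device of \cite{FM} of trading a vertical error for a shift.

\begin{proof}
We may assume that $\sigma=-1$ and $J=[-g/2,g/2]$.

\smallskip
\emph{Step 1: a two-kink profile.} For $\gamma>0$ let $\kappa=\kappa(\gamma)=\sech^2\gamma$ and
\[
B=B_\gamma(x)=\tanh(x+\tfrac\gamma2)\tanh(x-\tfrac\gamma2)=\frac{\cosh2x-\cosh\gamma}{\cosh2x+\cosh\gamma}.
\]
Then $|B-\tanh(|x|-\gamma/2)|\le2e^{-\gamma}$ and $1-B^2\le8e^{\gamma-2|x|}$. Differentiation gives
\begin{equation}\label{B}
\begin{gathered}
(B')^2=(1-B^2)^2-\kappa(1-B)^4,\qquad\tfrac12B''+f(B)=\kappa(1-B)^3,\\
\partial_\gamma B=-\tfrac12(1-B^2)\tanh\gamma .
\end{gathered}
\end{equation}

In the variable $q=\tanh y$, the operator $\frac12\partial_y^2+f'(\tanh y)$ reads
\[
\mathcal L\phi=\tfrac12(1-q^2)^2\phi''-f(q)\phi'+f'(q)\phi .
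\]
Fix a small $\alpha>0$. Let $\chi(y)$ be smooth, with $\chi'$ compactly supported, $\chi'=1$ on $[-R,R]$, $0\le\chi'\le1$ and $|\chi''|\le1$. The function
\[
\phi(q)=2(1-q)-\tfrac32(1-q^2)\chi(y)
\]
is smooth on $[-1,1]$ and vanishes at $q=1$. We compute
\[
\mathcal L(1-q)=(1-q)^2(1+2q),\qquad\mathcal L\big((1-q^2)\chi\big)=\tfrac12(1-q^2)\chi''-2f(q)\chi' .
\]
It follows that
\[
\mathcal L\phi+(1-q)^3-3(1-q^2)=-3f(q)(1-\chi')-\tfrac34(1-q^2)\chi''.
\]
We fix $R$ so large that the right side has modulus at most $\alpha$.

Let $\Psi_\gamma=B+\kappa\phi(B)$. For small $\kappa$ we have $\Psi_\gamma\le1$. By \eqref{B}, with constants that may depend on $\alpha$,
\begin{equation}\label{Psi}
\begin{gathered}
\big|\tfrac12\Psi_\gamma''+f(\Psi_\gamma)-3\kappa(1-B^2)\big|\le\alpha\kappa+C\kappa^2,\\
\partial_\gamma\Psi_\gamma=-\tfrac12(1-B^2)+O(\kappa).
\end{gathered}
\end{equation}

\smallskip
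\emph{Step 2: barriers.} Let $\delta\to0$ slowly enough to dominate the initial and boundary errors below. Define $\gamma_\pm(t)$ and $w_\pm$ by
\begin{gather*}
\dot\gamma_\pm=-6\big(\kappa(\gamma_\pm)\pm\omega_\pm\big),\qquad\gamma_\pm(0)=g,\\
\omega_\pm=\delta e^{-t}+2\alpha\kappa(\gamma_\pm),\qquad w_\pm=\Psi_{\gamma_\pm}\pm\omega_\pm .
\end{gather*}
We use them until $\gamma_\pm$ reaches a large constant $\gamma_0=\gamma_0(\alpha,c_0)$. We omit the subscripts on $\omega$. We have
\begin{gather*}
\pm\big(f(\Psi\pm\omega)-f(\Psi)\big)=\omega\big(3(1-B^2)-2\big)+O\big(\omega(\kappa+\omega)\big),\\
\dot\omega\ge-\omega-C\kappa(\kappa+\omega).
\end{gather*}
By \eqref{Psi}, the terms containing $1-B^2$ cancel in $\cE w_\pm$. Since $2\alpha\kappa\le\omega$, for $\gamma_0$ large we obtain
\begin{equation}\label{barrier}
\pm\cE w_\pm\ge\omega-\alpha\kappa-C(\kappa+\omega)^2\ge\omega/4\ge\alpha e^{-2g}/2 .
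\end{equation}

The function $\tilde\gamma=\gamma_\pm\pm6\delta(1-e^{-t})$ has derivative $-6(1\pm2\alpha)\kappa(\gamma_\pm)$. In particular $\gamma_\pm\le g+6\delta$, which was used in the last inequality of \eqref{barrier}. Once $\delta,\kappa(\gamma_0)\le\alpha$, we get $\frac d{dt}e^{2\tilde\gamma}=-48(1+O(\alpha))$ with an absolute implied constant. Thus, for $\alpha$ small compared with $\vartheta$,
\begin{equation}\label{gamma}
\gamma_\pm(t)=|J_t|+O(\alpha/\vartheta)\quad\text{for }t\le(1-\vartheta)\theta,
\end{equation}
and $\gamma_-$ reaches $\gamma_0$ at a time $t_*\le(1+\vartheta/2)\theta$.

\smallskip
\emph{Step 3: proof of} (i) \emph{and} (ii). In case (i), $v\le w_+$ on $\R$ at time $0$. By \eqref{barrier} the inequality is preserved. Since $\alpha$ is arbitrary, \eqref{gamma} gives (i).

For (ii), apply (i) to all subintervals $J'$ of length $g$ of the given interval $J''$. Their endpoints move by $o(1)$, and $\tanh d_{J''}\le\sup_{J'}\tanh d_{J'}+2e^{-g}$.

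So far we have used only $\cE v=o(e^{-2g})$. By \eqref{hyp}, part (ii) thus also holds with $g$ replaced by any length in $[g,3g]$.

\smallskip
\emph{Step 4: proof of} (iii). By Step 3, $v$ stays in phase $+1$ on $J^\pm$ up to time $2\theta$. Let $D=g/2+(1+c_0)g$. Then $v(\pm D,t)\ge1-o(1)$ for $t\le2\theta$. Fix $\mu\in(2/(1+c_0),2)$ and let $\psi(x)=\delta\cosh(\mu x)/\cosh(\mu D)$. For $|x|\le D$ and $\gamma_0$ large,
\begin{align*}
\cE(w_--\psi)&\le\cE w_-+\psi\big(\tfrac12\mu^2-2+3(1-B^2)+C(\kappa+\delta)\big)\\
&\le\cE w_-+3\psi(1-B^2).
\end{align*}
Moreover, $\psi(1-B^2)\le16\delta e^{-\mu(D-\gamma_-/2)}=o(e^{-2g})$. So $\cE(w_--\psi)\le\cE v$ by \eqref{barrier}. We also have $w_--\psi\le v$ at $t=0$ and at $x=\pm D$. Hence
\[
v\ge w_--\psi\quad\text{on }[-D,D]\times[0,t_*].
\]
With \eqref{gamma}, this proves the first claim of (iii).

At time $t_*$ we get $v\ge w_0-2\delta$ on $[-D,D]$, where $w_0=\Psi_{\gamma_0}-2\alpha\kappa(\gamma_0)$ does not depend on $g$. By \eqref{Psi},
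\[
\tfrac12w_0''+f(w_0)\ge3(1-2\alpha)\kappa(1-B^2)+3\alpha\kappa-C\kappa^2>0 .
\]
The solution of \eqref{ac} starting from $w_0$ therefore increases to a stationary solution. This limit is at most $1$ and exceeds $1/2$ near $\pm\infty$, so the phase portrait shows that it is the constant $1$. The limits of the solution at $x=\pm\infty$ solve $\dot w=f(w)$ and also increase to $1$. By Dini's theorem on $[-\infty,\infty]$, the convergence is uniform.

Now use \eqref{loc} with radius $c_0g/2$, and let $b\to\infty$ slowly. We find $v(x,t_*+b)\ge1-o(1)$ for $|x|\le(3+c_0)g/2$. So $v$ is in phase $+1$ on $[-3g/2,3g/2]$ at time $t_*+b\le(1+\vartheta)\theta$. By Step 3 it stays so up to time $2\theta$. This interval overlaps each of $J^\pm$ in a length $g\to\infty$, and the second claim follows.
\end{proof}

\subsection{Formation of the kinks}

When $p=0$, we read $\tanh(a/|p|)$ as $\sgn a$.

\begin{lemma}\label{lem:F2}
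If $M=|a|+|p|\to\infty$ and $q^2\le1+M$, then
\[
F_2(a,p,q)-\tanh(a/|p|)\to0 .
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $a,p\ge0$. Let $P=a+px+qx^2/2$ and $\tau=\ln M$. Along a subsequence, one of the following two cases occurs.

\emph{Case 1: $a>\tau^3p$.} Let $s=\ln a$. The polynomial
\[
Q=z_P(\cdot,-s)=1+\frac pa\,x+\frac q{2a}(x^2-s)
\]
satisfies $\|Q-1\|\le C\tau^{-3}$. By \eqref{shift} and \eqref{cont}, $V_P(x,-s)\to F_0(1)$ uniformly for $|x|\le\tau$. If $b\to\infty$ slowly, \eqref{loc} gives $V_P(x,b-s)\to1$ uniformly for $|x|\le\tau/2$. So $V_P$ is in phase $+1$ on $[-\tau/4,\tau/4]$ at time $b-s$. As $s\le\tau=o(e^\tau)$, Lemma \ref{lem:domain}(ii) gives $V_P(0,0)\to1$, as required.

\emph{Case 2: $a\le\tau^3p$.} Then $p\ge M/(2\tau^3)$. Let $s=\ln p$ and $\xi=-a/p\in[-\tau^3,0]$. The polynomial
\[
Q=z_P(\cdot+\xi,-s)=x+\frac q{2p}\big((x+\xi)^2-s\big)
\]
satisfies $\|Q-x\|\le C\tau^9M^{-1/2}$. By \eqref{shift} and \eqref{cont}, $V_P(\xi+x,-s)-U(x,0)\to0$ uniformly for $|x|\le4\tau^3$. If $b\to\infty$ slowly, \eqref{loc} and \eqref{U} give $V_P(\xi+x,b-s)-\tanh x\to0$ uniformly for $|x|\le3\tau^3$. So $V_P$ is in phase $-1$ on $[\xi-2\tau^3,\xi]$ and in phase $+1$ on $[\xi,\xi+2\tau^3]$. By Lemma \ref{lem:domain}(ii) this is still true at time $0$. Then $(*)$ gives $V_P(0,0)=\tanh(-\xi)+o(1)$.
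\end{proof}

\begin{proof}[Proof of {\rm(a)} in Theorem \ref{thm:main}]
Take points $(x,t)\in I^+\times[0,T_2]$. Let $(a,p,q)$ be the value of $(z,\partial_xz,\partial_x^2z)$ there, and let $M=|a|+|p|$. By Lemma \ref{lem:jet}, $v(x,t)=F_2(a,p,q)+o(1)$. By Lemma \ref{lem:nondeg}, with $R\to\infty$ slowly, $q^2=o(1+M)$.

If $M$ stays bounded, then $q\to0$, and $F_2(a,p,q)-F_2(a,p,0)\to0$ by continuity. If $M\to\infty$, the same conclusion follows by applying Lemma \ref{lem:F2} to both terms. Finally, $F_2(a,p,0)=F_1(a,p)$.
\end{proof}

\section{Stage III}\label{sec:III}

In this section $|I|=o(\la^{3/2})$.

\begin{lemma}\label{lem:T2}
We have $\sup_{I^+}|v(\cdot,T_2)-\tanh d_0|\to0$ in probability. With high probability, all zeros of $z(\cdot,T_2)$ in $I^+$ are simple.
\end{lemma}

\begin{proof}
Keep the notation of the last proof, with $t=T_2$. By Lemma \ref{lem:nondeg}, $M\to\infty$. So the zeros are simple, and $v(x,T_2)=\tanh(a/|p|)+o(1)$ by Lemma \ref{lem:F2}. Since $q=o(M)$ and $\partial_x^3z=o(1)$,
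\[
M^{-1}\big(z(x+y,T_2)-a-py\big)\to0\quad\text{in }C^1_{\rm loc}
\]
as a function of $y$. If $a/p$ stays bounded, it follows that $d_0(x)=a/|p|+o(1)$. If $|a/p|\to\infty$, it follows that $|d_0(x)|\to\infty$, and $d_0(x)$ has the sign of $a$.
\end{proof}

From now on we count time from $T_2$. Let $J$ be a subinterval of a nodal interval on which $z$ has sign $\sigma$. Then $\sigma d_0\ge d_J$ on $\R$. By Lemma \ref{lem:T2}, $v$ is in phase $\sigma$ on $J$ at time $0$, provided that $\dist(J,\R\setminus I^+)\to\infty$.

\begin{proof}[Proof of {\rm(b)} in Theorem \ref{thm:main}]
\emph{First region.} Let $\Gamma=\sqrt\la N^{-1/3}$. Call a nodal interval \emph{short} if its length is at most $\Gamma$, and \emph{long} otherwise. We consider only the short intervals within distance $\sqrt\la/4$ of $I$, and we truncate the long ones at distance $\sqrt\la/2$ from $I$. Apply Lemma \ref{lem:gap} to the window $I^+\cap[-L_\eps,L_\eps]$. Since $N=o(\la)$, the lengths of the short intervals tend to infinity uniformly. Also, both neighbors of a short interval are longer than $3\Gamma$.

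The endpoints of a short interval are therefore partners. Every other zero near $I$ has $g(\xi)>\Gamma$, and moves by $o(1)$ up to time $e^\Gamma$. By Lemma \ref{lem:domain}(ii), the long intervals keep their phase up to that time.

Let $J$ be short, of length $g$, and let $\theta=e^{2g}/48$. For $t\le(1-\vartheta)\theta$, parts (i) and (iii) of Lemma \ref{lem:domain}, with $c_0=1$, give $v=\tanh d_t+o(1)$ within distance $g$ of $J$. For $|t/\theta-1|<\vartheta$, these points belong to $\mathcal C_\vartheta$. At time $(1+\vartheta)\theta$, by (iii), $J$ and its two neighbors form a single interval in the phase of the neighbors. This interval is longer than $\Gamma$, so it keeps its phase up to time $e^\Gamma$. All remaining points of $\mathcal R\setminus\mathcal C_\vartheta$ are now covered by $(*)$.

\smallskip
\emph{Second region.} We use Lemma \ref{lem:T2} for the window $[-\la,\la]\cap[-L_\eps,L_\eps]$. By (G2) and Lemma \ref{lem:Y}, after discarding an event of arbitrarily small probability and passing to a subsequence, we may assume the following. There are consecutive zeros $\xi_0<\dots<\xi_n$ of $z(\cdot,T_2)$, with $n$ fixed, such that $\xi_i/\sqrt\la\to r_i$ and
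\[
r_1<-K,\qquad r_{n-1}>K,\qquad r_1-r_0>K,\qquad r_n-r_{n-1}>K .
\]
Moreover, the differences $r_j-r_i$, $i<j$, are positive and distinct. Fix $s\in(K/2,K)$ different from all of them.

Zeros with $g(\xi)>s\sqrt\la$ move by $o(1)$ up to time $e^{K\sqrt\la}$. The two outer intervals are longer than $s\sqrt\la$. So if one of $\xi_1,\dots,\xi_{n-1}$ has a partner within distance $s\sqrt\la$, that partner is again one of these points. Let $g_1<\dots<g_m$ be the distances within these pairs, which are removed in this order. Put $\theta_i=e^{2g_i}/48$ and $\theta_0=0$.

We claim that at time $2\theta_i$, $v$ is in phase on each of the intervals into which the points left after $i$ removals divide $[\xi_0,\xi_n]$, with alternating signs. This is true for $i=0$. Assume it for some $i<m$. The next pair bounds an interval of length $g_{i+1}$. All the other intervals have length at least $(1+2c_0)g_{i+1}$, for a fixed $c_0>0$. By Lemma \ref{lem:domain}(ii) they keep their phase up to time $2\theta_{i+1}$.

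Apply parts (i) and (iii) of that lemma to the shortest interval, from time $2\theta_i$ and with $\vartheta/2$ in place of $\vartheta$. The change of time origin is negligible, since $\theta_i=o(\theta_{i+1})$. We obtain the claim for $i+1$. As in the first region, we also obtain $v=\tanh d_t+o(1)$ at the points of $\mathcal R\setminus\mathcal C_\vartheta$ with $2\theta_i\le t\le2\theta_{i+1}$.

After time $2\theta_m$, all the intervals are longer than $s\sqrt\la$. Since $K<2s$, they keep their phase up to time $e^{K\sqrt\la}$, and $(*)$ completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(c)} in Theorem \ref{thm:main}]
The bounds on $g_\eps$ are those of Lemma \ref{lem:gap}. In particular $g_\eps\to\infty$, and $g_\eps\le\Gamma$ with high probability. Let $\theta=e^{2g_\eps}/48$.

In each nodal interval contained in $I$, apply Lemma \ref{lem:domain}(i) to the concentric subinterval of length $g_\eps$. It shows that $|v|\ge1-o(1)$ at the midpoint up to time $(1-\vartheta)\theta$. By Lemma \ref{lem:domain}(iii), at time $(1+\vartheta)\theta$ the midpoint of the shortest interval is in the opposite phase. By \eqref{uv} and the continuity of $u_\eps$, $|\Theta_\eps/\theta-1|\le\vartheta$ with high probability. Here $\vartheta$ is arbitrary.
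\end{proof}

\appendix
\section{Gaussian estimates}

\begin{proof}[Proof of Lemma \ref{lem:Y}]
We use Bulinskaya's lemma \cite[Proposition 6.11]{AW}: a $C^1$ random field from an open subset of $\R^n$ to $\R^{n+1}$, whose one-point densities are locally bounded, almost surely has no zero.

Apply it to $(Y,Y')$, and to $(Y^\circ,(Y^\circ)')$ on $\R\setminus\{0\}$. Since also $(Y^\circ)'(0)\neq0$ almost surely, all zeros are simple. Next apply it to
\[
\big(Y(r),Y(r+a),Y(r+2a)\big)\quad\text{and}\quad\big(Y(r),Y(r+a),Y(r'),Y(r'+a)\big),
\]
on the open sets of parameters where the points involved are distinct. This shows that the distances are distinct.

Finally, $Y(r)-Y(0)e^{-r^2/2}$ is independent of $Y(0)$. So for each $K$, the events $\{Y>0\text{ on }[0,K]\}$ and $\{Y<0\text{ on }[0,K]\}$ have positive probability. The process $Y$ is mixing, because its covariance tends to zero. Hence translates of both events occur infinitely often on both half-lines.
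\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rare}]
Write $X=X_t$, and let $E_r$ be the event \eqref{Er}. In the bulk, nondegeneracy gives $\bP(E_r)\ge c\prod_{j\le k}(\rho h^{k-j})$. Fix $\beta'>0$. For $R\ge1$ let
\[
E_r'=E_r\cap\Big\{\sup_{|r'-r|\le1}|X^{(k+2)}(r')|\le R\Big\}.
\]
By Gaussian regression, $X^{(k+2)}(r')$ is a linear combination of $(X^{(j)}(r))_{j\le k+1}$ with bounded coefficients, plus an independent remainder. By (G1), the supremum of the remainder over $|r'-r|\le1$ has bounded mean. On $E_r$ the linear combination is bounded. So we can fix $R$ such that $\bP(E_r')\ge(1-\beta')\bP(E_r)$.

Choose at least $cN/D$ blocks of length $1/(2R)$ in $I/\sqrt\la$, at distance at least $D$ from each other and from the endpoints. By (G3), if $D$ is large and $\eps$ is small, the vectors of derivatives at points $r,r'$ of different blocks are nearly uncorrelated. Comparing Gaussian densities on a bounded set gives
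\[
\bP(E_r\cap E_{r'})\le(1+\beta')\bP(E_r)\bP(E_{r'}).
\]
Let $r$ run over the points of $h\mathbb Z$ in the blocks. Put $\mathcal N=\sum_r\mathbf 1_{E_r'}$ and $m'=\sum_r\bP(E_r)$. Then $m'\ge c_{\beta'}m$.

On $E_r'$ we have $X^{(k+1)}\ge1/2$ throughout the block of $r$. By Rolle's theorem, each $X^{(j)}$ with $j\le k$ takes each value at most $k+1$ times in this block. So the part of the block where the first $k+1$ conditions of \eqref{Er} hold is a union of boundedly many intervals. On each of them $|X^{(k)}|\ge c\rho$, while $X^{(k-1)}$ varies by at most $C\rho h$. Each thus has length at most $Ch$. Hence a block contributes at most $C$ to $\mathcal N$, and
\[
\bE\mathcal N\ge(1-\beta')m',\qquad\bE\mathcal N^2\le(1+\beta')(m')^2+Cm' .
\]
The lemma follows from $\bP(\mathcal N>0)\ge(\bE\mathcal N)^2/\bE\mathcal N^2$, with $\beta'$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
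Write $X=X_{T_2}$. By (G1), $|X'''|\le\ln N$ on $I^+/\sqrt\la$ with high probability. By (G2) and Lemma \ref{lem:Y}, the zeros of $X$ within any fixed distance of the endpoints of $I/\sqrt\la$ are, with high probability, more than $N^{-1/4}$ apart. So only the bulk needs to be considered.

Let $h=O(N^{-1/3})$, and suppose that a closed interval of length $h$ contains $n+1$ zeros. It also contains a point $r\in h\mathbb Z$. By Rolle's theorem,
\[
|X^{(j)}(r)|\le h^{n+1-j}\sup|X^{(n+1)}|\qquad(0\le j\le n),
\]
where the supremum is over that interval. There are $O(N/h)$ possible points $r$.

For $n=2$ and $h=4N^{-1/3}$, the total probability is at most $CNh^5\ln^3N=o(1)$. This proves the second claim.

For $n=1$, the supremum is at most $|X''(r)|+1$. The Gaussian bound on the density of $(X,X',X'')(r)$ gives a total probability of at most $CNh^2$. Hence, for each $a>0$,
\[
\bP\big(g_\eps\sqrt{N/\la}\le a\big)\le Ca^2+o(1).
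\]

For the opposite bound, apply Lemma \ref{lem:rare} with $k=2$, $\rho=1$, $h=aN^{-1/2}$, and
\[
O_0=[-2,-1],\qquad O_1=[-1,1],\qquad O_2=[1,2].
\]
Then $m=a^2$. At the resulting point $X(r)<0$, whereas Taylor's formula gives $X(r\pm4h)\ge h^2(2-o(1))>0$. Therefore
\[
\bP\big(g_\eps\sqrt{N/\la}\le8a\big)\ge\frac{1-\beta}{1+C_\beta a^{-2}}-o(1).
\]
Take $\beta$ small and then $a$ large.
\end{proof}

\end{document}
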